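\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\proof{\noindent{\bf Proof. }}
\def\ep{\hfill$\Box$\medskip}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\N{\mathbb N}\def\H{\mathbb H}\def\I{\mathbb I}
\def\Ac{{\cal A}}\def\Cc{{\cal C}}\def\Dc{{\cal D}}\def\Fc{{\cal F}}
\def\Hc{{\cal H}}\def\Sc{{\cal S}}\def\Tc{{\cal T}}
\def\1{{\bf 1}}\def\eps{\varepsilon}
\def\NA{\mbox{\rm\bf NA}}\def\NAr{\mbox{\rm\bf NA$^r$}}
\def\Da{\mbox{\rm\bf D$_1$}}\def\Db{\mbox{\rm\bf D$_2$}}

\begin{document}

\title{No-arbitrage in continuous-time markets with proportional transaction costs and general information structure}
\author{Claude}
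\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a fundamental theorem of asset pricing for continuous-time markets with c\`adl\`ag bid and ask prices that need not be adapted to the investor's filtration. A strictly consistent price system, in the sense of optional projections, exists if and only if some small improvement of the prices and of the execution times creates no arbitrage. We also obtain a super-hedging theorem. It is enough to improve the prices when their oscillations are observable, but not in general. We construct a bounded continuous price, observed with a delay, which has no free lunch with vanishing risk at any level of costs and no consistent price system for small costs.
\end{abstract}

\noindent Key words: Fundamental theorem of asset pricing, transaction costs, delayed information, optional projection, admissibility.

\medskip
\noindent JEL Classification: G10. \quad MSC (2020): 91G15, 60G44, 60G07.

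\section{Introduction}

Most of arbitrage theory assumes that the investor sees the prices at which she trades. This fails as soon as quotes reach her late, or her orders reach the market late: her filtration $\H$ then does not contain that of the prices. In finite discrete time, the situation is well understood. Kabanov and Stricker \cite{KS} showed that a frictionless market is free of arbitrage exactly when, under some equivalent measure, the optional projection of the prices on $\H$ is a martingale. Bouchard \cite{B} treated proportional transaction costs by extending the robust no-arbitrage theory of \cite{KRS} and \cite{S04}, and his model was developed further in \cite{DKS}.

Much less is known in continuous time. As pointed out in \cite{B}, the proof of Delbaen and Schachermayer \cite{DS} breaks down under imperfect information, and so does that of \cite{S94} for infinitely many dates. Both stop or switch strategies according to the current wealth, which the investor no longer knows. Cuchiero, Klein and Teichmann \cite{CKT} characterize martingale projections by a condition on the $L^p$-closure of the attainable claims, and Kardaras \cite{Kar} constructs generalized supermartingale deflators. The continuous-time fundamental theorems with transaction costs require adapted prices. They cover one continuous price and small costs \cite{GRS}, one c\`adl\`ag bid-ask pair \cite{GLR}, \cite{Kuhn}, and a continuum of continuous prices \cite{BLT}.

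Our purpose is to solve the continuous-time problem for an arbitrary filtration and finitely many assets, when all exchanges are costly. As in \cite{B} and \cite{DKS}, the investor controls her orders rather than their outcome. One unit of the $k$-th order, sent at time $t$, changes her portfolio by the $k$-th column of a random matrix $L_t$. The process $L$ is c\`adl\`ag and need not be adapted. A price system is a positive integrable vector $Z$ such that the optional projection of $Z^\top L$ is negative, together with its left limits.

Theorem \ref{thm:ftap} states that such a $Z$ exists if and only if some slightly better market has no arbitrage. In the better market, time is cut into short windows by stopping times, and each order obtains the best terms of its window together with a small rebate. The condition is about actual arbitrages, and no closure is taken. To our knowledge, no criterion of this kind was known in continuous time under imperfect information.

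In the classical robust condition of \cite{S04}, one only grants the rebate. We show that this is enough if the investor can bound the oscillations of the prices, as she can under perfect information. It is not enough in general. Theorem \ref{thm:ex} gives a bounded continuous price, observed with a delay, for which the direct analogues of the theorems of \cite{GRS} and \cite{GLR} are false. Robustness with respect to execution times is thus what imperfect information adds to the theory.

Admissibility also needs care, since a constant lower bound on the liquidation value excludes strategies that are needed, see Remark \ref{rem:bounded}. We ask instead that the position can at any time be closed out, with a bounded loss, by a strategy already known to be admissible. This iterates the idea of future liquidation of \cite{GLR}, see also \cite{KM}. When prices are bounded and frictions are uniform, Theorem \ref{thm:budget} replaces this class by one that depends on $\H$ only and involves no credit line.

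We take the description of strategies and a compactness lemma from Campi and Schachermayer \cite{CS}. Controlling the trading volume by the savings made in a better market is the idea behind \cite{GLR}. A pathwise bound followed by convex averaging is also used by Fukasawa \cite{F}, for frictionless adapted prices with discrete values. The rare hidden losses in our counterexample recall the example with countably many assets in \cite{S94}, see also \cite{CKT}.

Section \ref{sec:abs} contains the general results. Applications and counterexamples are given in Section \ref{sec:app}.

\section{The abstract framework}\label{sec:abs}

Let $T>0$, let $(\Omega,\Fc,\P)$ be complete, and let $\H=(\Hc_t)_{t\le T}$ be a filtration satisfying the usual conditions, with $\Hc_T\subset\Fc$. Stopping times, predictability and projections refer to $\H$, and we use the section and projection theorems of \cite{DM}. We write $\Tc$ for the set of stopping times with values in $[0,T]$, and $|x|:=\sum_i|x^i|$. Inequalities hold entry by entry, almost surely or up to evanescence. Adding a scalar to a vector or a matrix means adding it to every entry.

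\subsection{The model}

A {\sl market} is a family $L=(L_t)_{t<T}$ of $\Fc$-measurable $d\times m$ matrices. Its paths are right-continuous, with finite left limits on $(0,T]$, and its entries are bounded from above by a constant $\kappa\ge1$. The last condition is a normalization: it holds once the units of each asset are rescaled by a suitable random variable.

A {\sl strategy} is a predictable $\R^m$-valued process $B$ with non-decreasing components and $B_0=0$. It records the cumulated orders, and $|B|$ is its {\sl volume}. As in \cite{CS}, $B$ may jump from both sides. With $\Delta^+B_s:=B_{s+}-B_s$ and $B^r_t:=B_t-\sum_{s<t}\Delta^+B_s$, the portfolio, in physical units, is
$$
V_t(B)=V^L_t(B):=\int_{(0,t]}L_{s-}\,dB^r_s+\sum_{0\le s<t}L_s\,\Delta^+B_s .
$$
To allow for orders at the final date, one prolongs $L$ as a constant beyond that date. Note that $V^L(B)$ increases with $L$, that $V(B)\le\kappa|B|$, and that $V^{L+\delta}(B)=V^L(B)+\delta|B|$ for constant $\delta$.

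\begin{Definition}\label{def:adm}{\rm
A strategy $B$ {\sl can be closed out within} a class $\Sc$ of strategies if there is a constant $a\ge0$ with the following property. For each $\sigma\in\Tc$, $\Omega$ is a.s.\ covered by countably many sets $A\in\Hc_\sigma$, for each of which some $C\in\Sc$ satisfies
$$
C_\sigma=0\qquad\mbox{and}\qquad V_\sigma(B)+V_T(C)\ge-a\ \mbox{ on }A.
$$
The class $\Ac(L)$ of {\sl admissible} strategies is the smallest class that contains $0$ and every strategy that can be closed out within it.}
\end{Definition}

By minimality, every admissible $B$ can be closed out within $\Ac(L)$. Taking $\sigma=T$ shows that $V_T(B)$ is bounded from below. Minimality also gives an {\sl induction principle}: a subclass of $\Ac(L)$ that contains $0$, and every strategy that can be closed out within that subclass, is equal to $\Ac(L)$.

\begin{Remark}\label{rem:classical}{\rm
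Taking $C=0$ shows that $B$ is admissible whenever the process $V(B)$ is bounded from below. A second application of the definition gives the strategies that can always be liquidated with a bounded loss by one block of orders, sent either immediately or at a later stopping time. These are the types of admissibility used in \cite{CS} and \cite{GLR}.}
\end{Remark}

The super-hedgeable claims and the no-arbitrage condition are defined by
$$
\Cc(L):=\{\xi\in L^0(\R^d;\Fc):\ \xi\le V_T(B)\mbox{ for some }B\in\Ac(L)\},
$$
$$
\NA:\qquad \Cc(L)\cap L^0(\R^d_+;\Fc)=\{0\}.
$$

\begin{Lemma}\label{lem:stab}
{\rm(i)} $\Ac(L)$ is a convex cone. If $L\le L'$, then $\Ac(L)\subset\Ac(L')$, so that $\NA$ for $L'$ implies $\NA$ for $L$.

\noindent{\rm(ii)} Let $B\in\Ac(L)$, and let $B'$ be a strategy with $V(B')\ge I\,V(B)-c$ for an optional $\{0,1\}$-valued process $I$ and a constant $c\ge0$. Then $B'\in\Ac(L)$. In particular, $\1_A(B-B_{\cdot\wedge\sigma})\in\Ac(L)$ if $\sigma\in\Tc$, $A\in\Hc_\sigma$ and $|B_\sigma|$ is bounded on $A$.
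\end{Lemma}

\proof Homogeneity and monotonicity follow directly by induction. Let $\Sc$ be the set of $B\in\Ac(L)$ such that $B+\Ac(L)\subset\Ac(L)$. Suppose that $B$ can be closed out within $\Sc$ and that $B'\in\Ac(L)$. Intersecting the two covers and adding the closing strategies shows that $B+B'$ can be closed out within $\Ac(L)$. Hence $\Sc=\Ac(L)$.

In (ii), use the closing strategies of $B$ on $\{I_\sigma=1\}$, and $0$ elsewhere. For the last assertion, take $I_t=\1_A\1_{\{t\ge\sigma\}}$ and recall that $V_\sigma(B)\le\kappa|B_\sigma|$. \ep

We now define the robust condition. A {\sl partition} is a non-decreasing sequence $(\tau_i)_{i\ge0}$ in $\Tc$ with $\tau_0=0$ and, a.s., $\tau_i=T$ for large $i$. Its {\sl windows} are the intervals $[\tau_i,\tau_{i+1})$. A {\sl tolerance} is a process $\eps=\sum_i\eps_i\1_{[\tau_i,\tau_{i+1})}$ with $\eps_i\in L^0((0,1];\Hc_{\tau_i})$. A {\sl step market} is a market of the form $\sum_iG_i\1_{[\tau_i,\tau_{i+1})}$, where the entries of $G_i$ are bounded in absolute value by some $K_i\in L^0(\R_+;\Hc_{\tau_i})$. The matrix $G_i$ itself is only $\Fc$-measurable. In a step market,
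\begin{equation}\label{eq:step}
V_t(B)=\sum_iG_i\,(B_{t\wedge\tau_{i+1}}-B_{t\wedge\tau_i}).
\end{equation}
Finitely many step markets and tolerances can always be written on a common partition.

An {\sl improvement} of $L$ is a step market $\hat L$ such that $\hat L\ge L+\eps$ for some tolerance $\eps$. The {\sl robust no-arbitrage} condition is
$$
\NAr:\qquad\mbox{some improvement of $L$ satisfies }\NA .
$$

\begin{Remark}{\rm
The basic improvements are given by
$$
G_i=\Big(\sup_{\tau_i\le s<\tau_{i+1}}L_s\Big)\vee(-1/\eps_i)+\eps_i .
$$
Each order obtains the best terms of its window, extreme charges are capped, and a rebate is paid. Every improvement dominates one of this form, as one sees by replacing $\eps_i$ with $\eps_i\wedge(K_i+1)^{-1}$. It is therefore enough to test these in $\NAr$.}
\end{Remark}

Finally, $L$ is {\sl regular} if, for each constant $\delta>0$, there is a step market $L'$ with $L\le L'\le L+\delta$. Step markets are regular. So are adapted markets, as one sees by stopping whenever an entry has moved by $\delta/2$. So are bounded markets with a deterministic modulus of continuity, whatever $\H$ is.

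\subsection{Closedness of $\Cc(L)$}

The following compactness lemma is due to Campi and Schachermayer \cite{CS}. We recall its proof.

\begin{Lemma}\label{lem:helly}
Let $(B^n)$ be strategies with $\sup_n|B^n_T|<\infty$ a.s. Then there are $\tilde B^n\in{\rm conv}\{B^k:k\ge n\}$ and a strategy $B$ such that, a.s., $\tilde B^n_t\to B_t$ for all $t\le T$.
\end{Lemma}

\proof After an equivalent change of measure, $\sup_n|B^n_T|$ is square integrable. By Mazur's lemma and a diagonal argument, forward convex combinations then converge a.s.\ at any given countable family of stopping times. Apply this to the rational dates and to $T$. By monotonicity, convergence holds at all continuity points of the right-continuous version of the limit. This version is adapted, so its jumps are exhausted by countably many stopping times. A second application gives convergence at these times as well. \ep

The next lemma shows that $\NAr$ bounds the volume along each path. Its proof replaces a stopping rule based on the wealth by one based on the volume, which is observed.

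\begin{Lemma}\label{lem:volume}
Under $\NAr$, there is a finite random variable $\Gamma$ such that $|B_T|\le a\Gamma$ whenever $a\ge0$ is a constant, $B\in\Ac(L)$ and $V_T(B)\ge-a$.
\end{Lemma}

\proof Let $\hat L\ge L+\eps$ be an improvement satisfying $\NA$, with entries at most $\kappa$. Write $\hat L$ and $\eps$ on a common partition $(\tau_i)$ and set $\tilde L:=\hat L-\eps$. Then $B\in\Ac(\tilde L)$ and $V^{\tilde L}_T(B)\ge-a$. Fix $i,n\in\N$ and set
$$
W_t:=|B_{t\wedge\tau_{i+1}}-B_{t\wedge\tau_i}|,\qquad
I_t:=\1_{\{|B_{\tau_i}|\le n,\ \eps_iW_t>a+\kappa|B_{\tau_i}|\}}.
$$
The process $I$ is predictable, non-decreasing, null on $[0,\tau_i]$ and constant on $[\tau_{i+1},T]$. Hence $B':=I(B-B_{\cdot\wedge\tau_i})$ is a strategy. It waits until the volume of $B$ in the $i$-th window is large, catches up with the orders of that window, and then follows $B$. By (\ref{eq:step}),
$$
V^{\tilde L}_t(B')=I_t\big(V^{\tilde L}_t(B)-V^{\tilde L}_{t\wedge\tau_i}(B)\big)\ge I_tV^{\tilde L}_t(B)-\kappa n .
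$$
By Lemma \ref{lem:stab}, $B'\in\Ac(\tilde L)\subset\Ac(\hat L)$. Moreover,
$$
V^{\hat L}_T(B')\ge I_T\big(-a-\kappa|B_{\tau_i}|+\eps_iW_T\big),
$$
and the right-hand side is positive on $\{I_T=1\}$. By $\NA$, $I_T=0$. Since $n$ is arbitrary, $\eps_iW_T\le a+\kappa|B_{\tau_i}|$, that is,
$$
a+\kappa|B_{\tau_{i+1}}|\le(1+\kappa/\eps_i)(a+\kappa|B_{\tau_i}|).
$$
We can thus take $\Gamma:=\prod_{i:\,\tau_i<T}(1+\kappa/\eps_i)$. \ep

\begin{Proposition}\label{prop:closed}
Let $L$ be regular and satisfy $\NAr$. If $\xi^n\in\Cc(L)$, $\xi^n\ge-a$ for a constant $a\ge0$, and $\xi^n\to\xi$ a.s., then $\xi\in\Cc(L)$. In particular, $\Cc(L)\cap L^\infty$ is weak$^*$ closed.
\end{Proposition}

\proof {\bf 1.} Take $B^n\in\Ac(L)$ with $V_T(B^n)\ge\xi^n$. By Lemmas \ref{lem:volume} and \ref{lem:helly}, after passing to convex combinations, $B^n$ converges pointwise to a strategy $B$. Each path of $L$ is a uniform limit of step functions, so $V_T(B^n)\to V_T(B)$ and $V_T(B)\ge\xi$. It remains to show that $B$ is admissible.

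\noindent{\bf 2.} Fix $\sigma\in\Tc$. For $p\ge1$, let $L^p$ be a step market with $L\le L^p\le L+1/p$, with partition $(\tau_i)$ and bounds $(K_i)$. The variable
$$
R^{n,p}:=\sum_iK_i\,\big|(B^n-B)_{\sigma\wedge\tau_{i+1}}-(B^n-B)_{\sigma\wedge\tau_i}\big|
$$
is $\Hc_\sigma$-measurable, since only the indices with $\tau_i<\sigma$ contribute. It tends to $0$ a.s.\ as $n\to\infty$. Hence the sets
$$
A^{n,p}:=\{|B_\sigma|\le p,\ |B^n_\sigma|\le p,\ R^{n,p}\le1\}\in\Hc_\sigma
$$
cover $\Omega$. On $A^{n,p}$,
$$
V^L_\sigma(B)\ge V^{L^p}_\sigma(B)-1\ge V^{L^p}_\sigma(B^n)-2\ge V^L_\sigma(B^n)-2 .
$$
By Lemma \ref{lem:stab}, $C:=\1_{A^{n,p}}(B^n-B^n_{\cdot\wedge\sigma})$ is admissible, and $V_\sigma(B)+V_T(C)\ge-a-2$ on $A^{n,p}$. Thus $B\in\Ac(L)$.

\noindent{\bf 3.} By the Krein--\v Smulian theorem, a convex cone of $L^\infty$ is weak$^*$ closed if it contains the a.s.\ limits of its uniformly bounded sequences, see \cite[Chapter 5]{DSbook}. \ep

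\subsection{The robust no-arbitrage property}

\subsubsection{Dual characterization and super-hedging}

We denote by $\Dc(L)$ the set of {\sl strictly consistent price systems}. These are the $Z\in L^1((0,\infty)^d;\Fc)$ such that

\medskip
\noindent$\Da$: $\E[Z^\top L_\tau\,|\,\Hc_\tau]<0$ on $\{\tau<T\}$, for every stopping time $\tau$;

\smallskip
\noindent$\Db$: $\E[Z^\top L_{\tau-}\,|\,\Hc_{\tau-}]<0$ on $\{0<\tau\le T\}$, for every predictable time $\tau$.

\medskip
\noindent The conditional expectations exist in $[-\infty,\infty)^m$ because $L\le\kappa$. If $Z\in L^1((0,\infty)^d;\Fc)$ satisfies both conditions with weak inequalities, we call it {\sl consistent}.

\begin{Theorem}\label{thm:ftap}
For any filtration $\H$ and any market $L$,
$$
\NAr\ \Longleftrightarrow\ \Dc(L)\ne\emptyset .
$$
If $L$ is regular, these conditions hold if and only if $L+\eps$ satisfies $\NA$ for some tolerance $\eps$.
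\end{Theorem}

\begin{Theorem}\label{thm:hedge}
Assume $\NAr$, and let $\xi\in L^0(\R^d;\Fc)$ be bounded from below. The following are equivalent:

{\rm(i)} $\E[Z\cdot\xi]\le0$ for all $Z\in\Dc(L)$;

{\rm(ii)} $\xi\in\Cc(L')$ for every improvement $L'$ of $L$.

\noindent If $L$ is regular, they are also equivalent to $\xi\in\Cc(L)$.
\end{Theorem}

\begin{Remark}{\rm
Condition $\Da$ cannot hold if two columns of $L$ are opposite. These theorems therefore concern efficient frictions. In contrast to the discrete-time results of \cite{B}, they do not cover costless exchanges.}
\end{Remark}

\subsubsection{Proofs of Theorems \ref{thm:ftap} and \ref{thm:hedge}}

We begin with two lemmas which relate price systems to the polar cone of $\Cc(L)$.

\begin{Lemma}\label{lem:super}
If $Z$ is consistent for $L$, then $\E[Z\cdot V_T(B)]\le0$ for all $B\in\Ac(L)$. In particular, $L$ satisfies $\NA$.
\end{Lemma}

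\proof {\bf 1.} By the section theorems, the optional projection of $Z^\top L$ and the predictable projection of $Z^\top L_-$ are non-positive. The process $B^r$ is predictable and $\sum_{s\le\cdot}\Delta^+B_s$ is optional. The projection theorem, applied to the non-negative processes $\kappa|Z|-Z^\top L_-$ and $\kappa|Z|-Z^\top L$, thus gives $\E[Z\cdot V_T(B)]\le0$ for every bounded strategy $B$.

\noindent{\bf 2.} Let $\Sc$ be the set of $B\in\Ac(L)$ such that $\E[\1_AZ\cdot V_T(B)]\le0$ whenever $\sigma\in\Tc$, $B_\sigma=0$ and $A\in\Hc_\sigma$. Suppose that $B$ can be closed out within $\Sc$, with constant $a$, and fix such $\sigma$ and $A$.

The process $B$ is locally bounded, because $B^r$ is c\`adl\`ag and predictable and $B-B^r$ is left-continuous and adapted. Choose $\sigma_n\ge\sigma$ in $\Tc$ with $B_{\sigma_n}$ bounded and, a.s., $\sigma_n=T$ for large $n$. By 1., $\E[\1_AZ\cdot V_{\sigma_n}(B)]\le0$.

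Let $(A_j)$ be a disjoint cover at $\sigma_n$, with closing strategies $C^j\in\Sc$. On the set $A\cap A_j\cap\{\sigma_n<T\}\in\Hc_{\sigma_n}$, we have $Z\cdot V_{\sigma_n}(B)\ge-a|Z|-Z\cdot V_T(C^j)$, and the integral of $Z\cdot V_T(C^j)$ over this set is non-positive. Summing over $j$ yields
$$
\E[\1_{A\cap\{\sigma_n=T\}}Z\cdot V_T(B)]\le a\,\E[|Z|\1_{\{\sigma_n<T\}}]\longrightarrow0 .
$$
Since $V_T(B)\ge-a$, Fatou's lemma shows that $B\in\Sc$. By induction, $\Sc=\Ac(L)$. \ep

\begin{Lemma}\label{lem:polar}
Let $L$ be regular, and let $Z\in L^1(\R^d_+;\Fc)$ satisfy $\E[Z\cdot\xi]\le0$ for all $\xi\in\Cc(L)\cap L^\infty$. Then $\Da$ and $\Db$ hold with weak inequalities.
\end{Lemma}

\proof Take a step market between $L$ and $L+1$, with partition $(\tau_i)$ and bounds $(K_i)$, and let $e_k$ be the $k$-th unit vector of $\R^m$. Let $\tau$ be a stopping time, and let $A\in\Hc_\tau$ be contained in $\{\tau_i\le\tau<\tau_{i+1},\,K_i\le n\}$. The strategy $e_k\1_A\1_{(\tau,T]}$ has a bounded portfolio process, with terminal value $\1_AL_\tau e_k$. Hence $\E[\1_AZ^\top L_\tau e_k]\le0$, and we let $A,i,n,k$ vary. For predictable $\tau$, use $e_k\1_A\1_{[\tau,T]}$ with $A\in\Hc_{\tau-}$ contained in $\{\tau_i<\tau\le\tau_{i+1},\,K_i\le n\}$. \ep

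The last lemma shows that no price system is lost by improving execution times. The investor may see neither the jumps of $L$ nor its modulus of continuity, so the windows have to be built from the projections.

\begin{Lemma}\label{lem:windows}
Every $Z\in\Dc(L)$ is consistent for some improvement $\hat L$ of $L$. If $L$ is bounded, $\hat L$ can be chosen bounded.
\end{Lemma}

\proof {\bf 1.} Let $(J_l)$ be $\Fc$-measurable random times that exhaust the jumps of $L$ in $(0,T)$. Define a finite measure on $\Omega\times[0,T)$ by
$$
\mu(D):=\sum_l2^{-l}\,\P[\{\omega:(\omega,J_l(\omega))\in D\}].
$$
Choose $(\rho_j)\subset\Tc$ such that the union of their graphs has maximal $\mu$-measure among all countable unions of graphs of stopping times. Then, for any stopping time $\tau$, $L$ is a.s.\ continuous at $\tau$ on $\{0<\tau<T\}\setminus\bigcup_j\{\tau=\rho_j\}$.

\noindent{\bf 2.} Let $\pi_n$ be the finite partition generated by the dates $kT2^{-n}$ and by $\rho_1,\dots,\rho_n$. On each window $J$ of $\pi_n$, set $L^n:=(\sup_{s\in J}L_s)\vee(-n)+1/n$. The markets $L^n$ are bounded and decrease with $n$. For any stopping time $\tau$, a.s.,
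\begin{equation}\label{eq:conv}
L^n_\tau\downarrow L_\tau\ \mbox{ on }\{\tau<T\},\qquad L^n_{\tau-}\downarrow L_{\tau-}\ \mbox{ on }\{0<\tau\le T\}.
\end{equation}
Indeed, by 1., either $L$ is continuous at $\tau$, or $\tau$ is a point of $\pi_n$ for all large $n$. In the second case, the one-sided limits of $L$ give (\ref{eq:conv}).

\noindent{\bf 3.} Let $Y^n$ be the optional projection of $Z^\top L^n$. On each window of $\pi_n$, it coincides with a c\`adl\`ag martingale. Hence $Y^n$ is c\`adl\`ag, and $Y^n_-$ is the predictable projection of $Z^\top L^n_-$. The sequence $(Y^n)$ is non-increasing. By (\ref{eq:conv}), monotone convergence, $\Da$, $\Db$ and the section theorems, we have, outside one null set,
$$
\lim_nY^n_t<0\ \mbox{ for all }t\in[0,T),\qquad\lim_nY^n_{t-}<0\ \mbox{ for all }t\in(0,T].
$$
Every point of $[0,T]$ thus has a neighbourhood on which some $Y^n$ is negative. By compactness, $Y^n<0$ on $[0,T)$ for all large $n$, depending on $\omega$.

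\noindent{\bf 4.} Let $\theta_0:=0$, and let $\theta_n$ be the infimum of the times at which a component of $Y^n$ is non-negative, or $T$ if there is none. By 3., $(\theta_n)$ is a partition. On $[\theta_{n-1},\theta_n)$, set $\hat L:=L^n$ and $\eps:=1/n$. Then $\hat L$ is a step market with $\hat L\ge L+\eps$, and it is bounded if $L$ is. Since $Y^n<0$ on $[\theta_{n-1},\theta_n)$ and $Y^n_-\le0$ on $(\theta_{n-1},\theta_n]$, $Z$ is consistent for $\hat L$. \ep

\noindent{\bf Proof of Theorem \ref{thm:ftap}.} {\bf 1.} If $\Dc(L)\ne\emptyset$, then $\NAr$ follows from Lemmas \ref{lem:windows} and \ref{lem:super}.

\noindent{\bf 2.} Conversely, let $\hat L\ge L+\eps$ be an improvement satisfying $\NA$. The step market $\tilde L:=\hat L-\eps/2$ is regular and satisfies $\NA$ and $\NAr$. By Proposition \ref{prop:closed}, $\Cc(\tilde L)\cap L^\infty$ is a weak$^*$ closed convex cone. It contains $-L^\infty_+$ and meets $L^\infty_+$ only at $0$. For such a cone, the Kreps--Yan theorem \cite[Chapter 5]{DSbook}, applied on $\Omega\times\{1,\dots,d\}$, gives $Z\in L^1((0,\infty)^d;\Fc)$ with $\E[Z\cdot\xi]\le0$ for all its elements $\xi$. By Lemma \ref{lem:polar}, $Z$ is consistent for $\tilde L$. Since $L\le\tilde L-\eps/2$, with $\eps>0$ and $\eps_->0$, we get $Z\in\Dc(L)$.

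\noindent{\bf 3.} By Lemma \ref{lem:stab}, $\NAr$ always implies $\NA$ for some $L+\eps$. Conversely, let $L$ be regular and let $L+\eps$ satisfy $\NA$. Take step markets $L^p$ with $L\le L^p\le L+1/p$. On the $i$-th window of $\eps$, set $\hat L:=L^{p_i}+\eps_i/2$, where $p_i:=\lceil2/\eps_i\rceil$ is $\Hc_{\tau_i}$-measurable. This is a step market with $L+\eps/2\le\hat L\le L+\eps$, so $\NAr$ holds. \ep

\noindent{\bf Proof of Theorem \ref{thm:hedge}.} {\bf 1.} Let $L$ be regular. If $\xi\in\Cc(L)$, then (i) holds by Lemma \ref{lem:super}. If $\xi\notin\Cc(L)$, then $\xi\wedge n\notin\Cc(L)$ for some $n$, by Proposition \ref{prop:closed}. By weak$^*$ separation, some $Y\in L^1(\R^d_+;\Fc)$ satisfies the assumption of Lemma \ref{lem:polar} and $\E[Y\cdot(\xi\wedge n)]>0$. For $Z\in\Dc(L)$ and small $\delta>0$, $Y+\delta Z$ belongs to $\Dc(L)$ and violates (i).

\noindent{\bf 2.} For general $L$, (ii) implies (i) by Lemmas \ref{lem:windows} and \ref{lem:super}. Assume (i). Let $L'$ and $\hat L$ be improvements, with $\hat L$ satisfying $\NA$, and let $\eps$ be a tolerance valid for both. The step market $L'':=L'\wedge\hat L-\eps/2$ satisfies $\NAr$ and $L\le L''\le L'$. Since $\Dc(L'')\subset\Dc(L)$, step 1.\ gives $\xi\in\Cc(L'')\subset\Cc(L')$. \ep

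\subsection{Uniform frictions and budgeted strategies}

The class $\Ac(L)$ depends on $L$. For bounded markets and constant rebates, it can be replaced by a class defined in terms of the volume alone.

\begin{Definition}{\rm
A strategy $B$ is {\sl budgeted} if there are a countable well-ordered set $\I$, a map $c:\I\to\R_+$, and an adapted $\I$-valued process $\alpha$ with non-increasing, right-continuous, piecewise constant paths, such that
$$
|B_t-B_s|\le c(\alpha_s)\qquad\mbox{whenever }s<t\mbox{ and }\alpha_s=\alpha_t .
$$}
\end{Definition}

The investor has a well-ordered list of volume limits. She may move down the list as information arrives, but never up. Bounded strategies are budgeted. So is every strategy that trades at finitely many fixed dates: take for $\alpha$ the number of dates left and the rounded size of the current order, in lexicographic order. A {\sl budgeted arbitrage} is a budgeted $B$ with $V_T(B)\ge0$ and $V_T(B)\ne0$. Nothing is required of its intermediate losses.

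\begin{Theorem}\label{thm:budget}
Let $L$ be bounded. The following are equivalent:

{\rm(i)} for some constant $\delta>0$, some bounded step market $\hat L\ge L+\delta$ has no budgeted arbitrage;

{\rm(ii)} for some constant $\delta>0$, $L+\delta$ has a consistent price system.

\noindent If $L$ is regular, they hold if and only if $L+\delta$ has no budgeted arbitrage for some constant $\delta>0$.
\end{Theorem}

The key point is that a constant rebate on a large volume pays for any fixed credit line.

\begin{Lemma}\label{lem:budget}
Let the entries of $L$ be bounded by $\kappa$ in absolute value.

\noindent{\rm(i)} A budgeted strategy $B$ with $V_T(B)$ bounded from below is admissible.

\noindent{\rm(ii)} Let $B\in\Ac(L)$ and let $\delta,N>0$ be constants. There is a budgeted $B'$, vanishing wherever $B$ does, such that $V^{L+\delta}_T(B')\ge V^L_T(B)\wedge N$.
\end{Lemma}

\proof {\bf 1.} For (i), add a largest element to $\I$. We show by transfinite induction on $i\in\I$ that the claim holds when $\alpha\le i$. Let $\sigma\in\Tc$. On $\{\alpha_\sigma=i\}$, we have $V_\sigma(B)\ge-\kappa c(i)$, and we close out with $0$. On $A:=\{\alpha_\sigma=j,\,|B_\sigma|\le n\}$, where $j<i$, we use $C:=\1_A(B-B_{\cdot\wedge\sigma})$. This strategy is budgeted by the process equal to $\alpha_t$ on $A\cap\{t\ge\sigma\}$ and to $j$ elsewhere, and $V_T(C)$ is bounded from below. It is thus admissible by the induction hypothesis, and $V_\sigma(B)+V_T(C)=V_T(B)$ on $A$.

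\noindent{\bf 2.} For (ii), fix $\delta$. Let $\Sc$ be the set of $B\in\Ac(L)$ for which the claim holds for all $N$. Suppose that $B$ can be closed out within $\Sc$, with constant $a$. Given $N$, set $M:=(N+a)/\delta$ and
$$
\rho:=\inf\{t:|B_t|>M\}\wedge T,\qquad\sigma:=\inf\{t>\rho:|B_t|>|B_{\rho+}|+1\}\wedge T,
$$
with $\sigma:=T$ if $\rho=T$. On $\{\sigma<T\}$, we have $\sigma>\rho$ and hence $|B_\sigma|>M$.

Take a disjoint cover $(A_j)$ at $\sigma$, with closing strategies $C^j\in\Sc$. After refining it, $\kappa|B_\sigma|\le N_j$ on $A_j$ for constants $N_j>0$. Choose budgeted $\tilde C^j$ with $\tilde C^j_\sigma=0$ and $V^{L+\delta}_T(\tilde C^j)\ge V^L_T(C^j)\wedge N_j$, and set
$$
B':=B_{\cdot\wedge\sigma}+\sum_j\1_{A_j}\tilde C^j .
$$
This strategy vanishes wherever $B$ does, and $B'=B$ on $\{\sigma=T\}$. On $A_j\cap\{\sigma<T\}$,
$$
V^{L+\delta}_T(B')\ge\delta M+V^L_\sigma(B)+V^L_T(C^j)\wedge N_j\ge\delta M-a=N .
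$$

It remains to find a budget for $B'$. Let $(\I_j,c_j,\alpha^j)$ be one for $\tilde C^j$. Let $\I$ be the ordered sum of the $\I_j$, followed by a copy of $\N$ and by a last element $*$. Set $c:=c_j$ on $\I_j$, $c(n):=n+1$ on $\N$, and $c(*):=M$. The process equal to $*$ on $[0,\rho)$, to $\lceil|B_{\rho+}|\rceil$ on $[\rho,\sigma)$, and to $\alpha^j$ on $A_j\times[\sigma,T]$ has the required properties. Hence $B\in\Sc$, and we conclude by induction. \ep

\noindent{\bf Proof of Theorem \ref{thm:budget}.} We may assume $\delta\le1$. Under (i), $\hat L-\delta/4$ satisfies $\NA$, since Lemma \ref{lem:budget} (ii) would turn an admissible arbitrage into a budgeted arbitrage for $\hat L$. Thus $L+\delta/2$ satisfies $\NAr$, and Theorem \ref{thm:ftap} gives (ii).

Under (ii), $\Dc(L+\delta/2)\ne\emptyset$. By Lemmas \ref{lem:windows} and \ref{lem:super}, some bounded improvement of $L+\delta/2$ satisfies $\NA$. It has no budgeted arbitrage, by Lemma \ref{lem:budget} (i).

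Finally, if $L$ is regular, there is a step market between $L+\delta/2$ and $L+\delta$. The last assertion follows by monotonicity. \ep

\section{Applications to markets with proportional transaction costs}\label{sec:app}

We first translate Theorem \ref{thm:ftap} into the two usual models. We then show that neither the improvement of execution times nor the enlargement of the class of strategies can be omitted.

\subsection{Security market}\label{sec:security}

Asset $1$ is cash. For $i\ge2$, asset $i$ has positive c\`adl\`ag bid and ask prices $\underline S^i$ and $\overline S^i$. The columns of $L$ are $e_i-\overline S^ie_1$ (purchase) and $\underline S^ie_1-e_i$ (sale), where $(e_i)$ is now the basis of $\R^d$. Assume first that the bid prices are bounded.

To $Z$, associate the probability $\Q$ with density $Z^1/\E[Z^1]$ and the $(\Q,\H)$-martingales $M^i_t:=\E^\Q[Z^i/Z^1\,|\,\Hc_t]$. Conversely, such a pair $(\Q,M)$ defines $Z^1:=d\Q/d\P$ and $Z^i:=Z^1M^i_T$. By Theorem \ref{thm:ftap}, $\NAr$ holds if and only if there are $\Q\sim\P$ and strictly positive $(\Q,\H)$-martingales $M^i$ such that
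$$
\E^\Q[\underline S^i_\tau\,|\,\Hc_\tau]<M^i_\tau<\E^\Q[\overline S^i_\tau\,|\,\Hc_\tau]\quad\mbox{on }\{\tau<T\}
$$
for all stopping times $\tau$, with the same inequalities for the left limits at predictable times. This is the continuous-time form of the criterion in \cite[Section 3.1]{B}. For unbounded bid prices, one divides the first row of $L$ by $w:=1+\sup_{i,t}\underline S^i_t$. The criterion is then the same, with the additional requirement $\E^\Q[w]<\infty$.

\subsection{Currency market}

Let $\pi^{ij}$ be the positive c\`adl\`ag price of one unit of currency $j$ in currency $i$, costs included. If orders specify the amount bought, the columns of $L$ are $e_j-\pi^{ij}e_i$, $i\ne j$. Their entries are at most $1$, so no bound on $\pi$ is needed. By Theorem \ref{thm:ftap}, $\NAr$ holds if and only if some $Z\in L^1((0,\infty)^d;\Fc)$ satisfies
$$
\E[Z^j\,|\,\Hc_\tau]<\E[Z^i\pi^{ij}_\tau\,|\,\Hc_\tau]\quad\mbox{on }\{\tau<T\},\quad i\ne j,
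$$
for all stopping times $\tau$, together with the corresponding condition on left limits. Orders that specify the amount sold, as in \cite[Section 3.2]{B}, give additional columns and are covered after normalization.

\subsection{A market with delayed information}

We consider the model of Subsection \ref{sec:security} with one stock, whose bid and ask prices are $(1-\lambda)S$ and $(1+\lambda)S$. We denote this market by $L(\lambda)$.

\begin{Theorem}\label{thm:ex}
There are a filtration $(\Fc_t)_{t\le2}$, a continuous process $S$ adapted to it with values in $[4,16]$, and a finite random variable $\Gamma$ such that the following holds for $\Hc_t:=\Fc_{(t-1)^+}$.

\noindent{\rm(i)} Let $0\le\lambda<1$ and $0\le\delta\le\lambda/3$. In the market $L(\lambda)+\delta$, every admissible $B$ with $V_T(B)\ge-a$, for a constant $a\ge0$, satisfies $V_T(B)\le a\Gamma$.

\noindent{\rm(ii)} For $0\le\lambda\le1/52$, $L(\lambda)$ has no consistent price system.
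\end{Theorem}

Assertion (i) excludes arbitrages and free lunches with vanishing risk, even without costs. By Remark \ref{rem:classical} and Lemma \ref{lem:budget}, it covers the usual admissible strategies and the budgeted ones. With adapted prices, such properties yield consistent price systems, see \cite{GRS} and \cite{GLR}. The theorem also shows that regularity is needed in the last assertions of Theorems \ref{thm:ftap} and \ref{thm:budget}.

The idea is to offer a sequence of hedges of finite length, each of which makes a profit except on a rare hidden event. Their limit is a doubling strategy. The signals received by the investor can end any one of the finite hedges, which prevents her from combining them into an admissible arbitrage.

\medskip
\proof {\bf 1.} {\sl The model.} Let $T=2$ and $t_j:=2-2^{-j}$, $j\ge0$. The signals $(\ell_j)$ form a Markov chain with $\ell_0=0$. From a finite state $\ell$, it jumps to the absorbing state $\infty$ with probability $1/2$, and to $\ell+k$ with probability $2^{-k-1}$, $k\ge1$. Then $N:=\min\{j:\ell_j=\infty\}$ is a.s.\ finite. For $n\in\{1,2,\dots\}\cup\{\infty\}$, set $a^n_j:=\1_{\{\ell_j<n\}}$.

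The hidden variables $c^n_j$ are independent of the signals. Set $c^\infty_0:=-1/2$, and let $c^\infty_j$, $j\ge1$, be independent fair signs. For finite $n$, let $c^n_j$ be a new fair sign with probability $2^{-n}$, and be equal to $c^\infty_j$ otherwise, all choices being independent. Any finitely many of the $c^n_j$ with $(j,n)\ne(0,\infty)$ then take any prescribed signs with positive probability. Define
$$
X^n_j:=a^n_j\big(\tfrac12-c^n_j\big)+4\,a^n_{j+1}c^n_{j+1}.
$$
We have $|X^n_j|\le11/2$, and $X^n_j=0$ if $a^n_j=0$. By the Borel--Cantelli lemma, $X^n_j=X^\infty_j$ for large $n$.

Fix dates $t_j<t^1_j<t^2_j<\cdots\uparrow t^\infty_j<t^*_j<t_{j+1}$. Let $S:=10$ on $[0,1]$, on each $[t^*_j,t_{j+1}]$ and at $T$. Let $S:=10-X^n_j$ at $t^n_j$, and interpolate linearly. The paths of $S$ are continuous, with finitely many linear pieces. On $[t_j,t_{j+1}]$,
$$
10-S_t=\sum_n\phi^n_j(t)X^n_j ,
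$$
where the $\phi^n_j\ge0$ are deterministic, vanish outside $(t_j,t^*_j)$, and satisfy $\sum_n\phi^n_j\le1$.

For $t<1$, let $\Fc_t$ be generated by the null sets and the $\ell_j$ with $t_j\le t+1$. For $t\ge1$, let $\Fc_t:=\Fc$. The investor thus learns $\ell_j$ at time $t_j$, and nothing else before $T$.

\noindent{\bf 2.} {\sl Proof of} (ii). Buying one share at $t^n_j$ and selling it at $t^*_j$ yields at least $X^n_j-26\lambda\ge X^n_j-1/2$ in cash. Fix a finite $n$ and do this with $4^ja^n_j$ shares for each $j$. Since $a^n_j=0$ for $j\ge n$, this strategy is bounded. It ends with no share, and with cash at least
$$
\sum_j\big(4^{j+1}a^n_{j+1}c^n_{j+1}-4^ja^n_jc^n_j\big)=-c^n_0 .
$$
By Lemma \ref{lem:super}, a consistent $Z$ would satisfy $\E[-Z^1c^n_0]\le0$ for all $n$. This is impossible, because $-c^n_0\to1/2$ boundedly.

\noindent{\bf 3.} {\sl Reduction of} (i). Consider the market $\Lambda:=(10-S,\ S-10)$, with $d=1$, and write $U:=V^\Lambda$. For $\delta\le\lambda/3$, we have $(1,10)(L(\lambda)+\delta)\le\Lambda$. By induction, $\Ac(L(\lambda)+\delta)\subset\Ac(\Lambda)$, and $(1,10)V_T(B)\le U_T(B)$. It is thus enough to prove that
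\begin{equation}\label{eq:goal}
B\in\Ac(\Lambda),\quad U_T(B)\ge-a\quad\Longrightarrow\quad U_T(B)\le3\cdot15^Na .
\end{equation}
Then (i) holds with $\Gamma:=10+33\cdot15^N$.

Given a strategy $B$, let $\nu$ be the signed measure of purchases minus sales, and set $y^n_j:=a^n_j\int\phi^n_j\,d\nu$ and $z_j:=y^\infty_j$. These variables are $\Hc_{t_j}$-measurable, $\|y_j\|:=\sum_n|y^n_j|$ is finite, and $U_T(B)=\sum_{j,n}y^n_jX^n_j$.

A {\sl node} of length $j$ is an atom $s$ of $\Hc_{t_j}$ on which $\ell_j<\infty$. Its children $s\ell$ are obtained by fixing a finite value $\ell_{j+1}=\ell$. On $s\cap\{\ell_{j+1}=\infty\}$, the $y_i$, $i\le j$, are constant and
$$
U_T(B)=\sum_{i\le j}\sum_n\big(\tfrac12y^n_i+c^n_ix^n_i\big),\qquad x^n_i:=4a^n_iy^n_{i-1}-y^n_i,\quad y_{-1}:=0 .
$$
Let $v_s$ be the value of this sum when $c^n_i$ is replaced by $1/2$ for finite $n$, and by $-1/2$ for $n=\infty$. A direct computation gives
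$$
v_s=w_s+z_j,\qquad\mbox{where}\quad w_s=w_s(B):=\sum_{i<j}\Big(2\sum_{\ell_{i+1}<n<\infty}y^n_i-z_i\Big).
$$
Since the hidden signs can be prescribed,
\begin{equation}\label{eq:worst}
U_T(B)\ge-a\ \mbox{ on }s\quad\Longrightarrow\quad v_s\ge-a+\tfrac12\sum_{n<\infty}|x^n_j| .
\end{equation}
Since $\|y_j\|<\infty$, we also have
\begin{equation}\label{eq:mart}
\lim_{\ell\to\infty}w_{s\ell}=w_s-z_j,\qquad\mbox{so that}\qquad w_s=\tfrac12v_s+\tfrac12\lim_{\ell\to\infty}w_{s\ell}.
\end{equation}

\noindent{\bf 4.} Let $B$ be any strategy such that $U_T(B)\ge-a$ on a node $s$, and such that $w(B)$ has a finite infimum $b$ over $s$ and its descendants. Applying (\ref{eq:worst}) and (\ref{eq:mart}) at all these nodes gives $b\ge-a/2+b/2$. Hence $w_s(B)\ge b\ge-a$.

\noindent{\bf 5.} We claim that $w(B)$ is bounded from below over all nodes, for every $B\in\Ac(\Lambda)$. Let $\Sc$ be the set of admissible strategies with this property, and suppose that $B$ can be closed out within $\Sc$, with constant $a$. A node $s$ of length $j$ is an atom of $\Hc_{t_j}$. Hence there is $C\in\Sc$ with $C_{t_j}=0$ such that $B':=B_{\cdot\wedge t_j}+C$ satisfies $U_T(B')\ge-a$ on $s$. On $s$ and its descendants, $w(B')=w_s(B)+w(C)$, which is bounded from below. Since $w_s(C)=0$, step 4.\ gives $w_s(B)=w_s(B')\ge-a$. Thus $B\in\Sc$, and the claim follows by induction.

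\noindent{\bf 6.} Let $B\in\Ac(\Lambda)$ satisfy $U_T(B)\ge-a$. By 4.\ and 5., $w\ge-a$ at every node. At a node $s$ of length $j$, (\ref{eq:worst}) and (\ref{eq:mart}) then give
$$
|z_j|\le a+w_s\qquad\mbox{and}\qquad\sum_{n<\infty}|x^n_j|\le4(a+w_s).
$$
Since $|w_s|\le2\sum_{i<j}\|y_i\|$, it follows that $\|y_j\|\le5a+14\sum_{i<j}\|y_i\|$. Therefore $\|y_j\|\le5\cdot15^ja$, and $U_T(B)\le6\sum_{j<N}\|y_j\|\le3\cdot15^Na$. This proves (\ref{eq:goal}). \ep

\begin{Remark}\label{rem:bounded}{\rm
Even in a regular market, it is not enough to test strategies with bounded volume or with liquidation value bounded from below. In the above construction, keep only $n=\infty$, drop this index, and interpolate $S$ linearly between $t_j$, $t^\infty_j$ and $t^*_j$. Change the signals as follows. Let $a_0=1$. At $t_1$, the investor learns $a_1\in\{0,1\}$ and an independent integer $K\ge1$, all values being possible. If $a_j=1$ and $j<K$, then $a_{j+1}\in\{0,1\}$ is decided by a fair coin and revealed at $t_{j+1}$. Otherwise, $a_{j+1}=0$.

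This market is regular. For $\lambda\le1/52$, the round trips of size $4^ja_j$ earn at least $1/2$. They form a budgeted arbitrage, since their volume is bounded by a function of $K$. Hence there is no consistent price system.

On the other hand, suppose that $U_T(B)\ge0$ and that $U_{t_j}(B)\ge-a$ for all $j$. Replacing the hidden variables by $-1/2$ shows that $v_s=w_s+z_j\ge0$ and $w_s=-\sum_{i<j}z_i\ge-a$ at every node. Moreover, $w_s=(v_s+w_{s'})/2$ for any child $s'$ of $s$. Starting from a node of length $1$, we obtain $-z_0\ge-2^{1-K}a$ for every $K$. Since $z_0\ge0$ at the root, $z_0=0$. At a first node where $z_j\ne0$, the event $\{a_{j+1}=0\}$ would give $U_T(B)=z_j(1/2-c_j)$, which is negative with positive probability. Thus $U_T(B)=0$, and no such strategy is an arbitrage, even without costs.}
\end{Remark}

\end{document}
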